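\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}
\newtheorem{thm}[lma]{Theorem}

\newcommand{\eps}{\varepsilon}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\M{\mathbf{M}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\vm{\vec{m}}
\def\vp{\vec{p}}
\def\vt{\vec{t}}
\def\vv{\vec{v}}
\def\vx{\vec{x}}
\def\ve{\vec{e}}

\begin{document}

\title{The multidimensional Szemer\'edi theorem along the shifted primes without nilsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note gives a new proof of the multidimensional Szemer\'edi theorem along the shifted primes, due to Bergelson, Leibman and Ziegler \cite{blz}. With $\P$ denoting the set of primes, its two forms are as follows.

\begin{thm}\label{main1}
If $E\subset\Z^d$ has positive upper Banach density $d^*(E)$ and $\vm_1,\ldots,\vm_k\in\Z^d$, then each of the sets $\P-1$ and $\P+1$ contains an $n$ with
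\[
d^*\bigl(E\cap(E-n\vm_1)\cap\ldots\cap(E-n\vm_k)\bigr)>0.
\]
\end{thm}

\begin{thm}\label{main2}
If $T_1,\ldots,T_k$ are commuting measure preserving transformations of a finite measure space $(X,\mathcal B,\mu)$ and $\mu(A)>0$, then each of the sets $\P-1$ and $\P+1$ contains an $n$ with
\[
\mu(A\cap T_1^{-n}A\cap\ldots\cap T_k^{-n}A)>0.
\]
\end{thm}

Furstenberg's correspondence principle turns Theorem~\ref{main2} into Theorem~\ref{main1}, so we prove only Theorem~\ref{main2}.

The earlier proofs, in \cite{blz} and \cite{fhk2}, rest on the theory of linear equations in primes \cite{gt1}. They therefore need both the orthogonality of the M\"obius function to nilsequences \cite{gt2} and the inverse theorem for the Gowers norms \cite{gtz}. The proof in \cite{blz} needs the IP Szemer\'edi theorem as well. None of these results is used here, and neither is any structure theorem involving nilmanifolds. The main step, a bilinear estimate for correlation sequences (Lemma~\ref{bilinear}), is deduced from Walsh's convergence theorem by means of the Chinese remainder theorem and the Cauchy--Schwarz inequality.

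Apart from Mertens' estimate and the prime number theorem for progressions to a fixed modulus, three results are quoted. The first is the ordinary multidimensional Szemer\'edi theorem \cite{fk}, which Theorem~\ref{main1} refines. We write $[K]=\{1,\ldots,K\}$.

\begin{thm}\label{FK}
For every $k$ and $\alpha>0$ there is a $K$ such that every subset of $[K]^k$ of density at least $\alpha$ contains a configuration $\vv,\vv+j\ve_1,\ldots,\vv+j\ve_k$ with $j\ge1$.
\end{thm}

The second is the theorem of Walsh \cite{w}, in the form given in \cite[Theorem~1.1]{zk}. Its proof is a short Hilbert space argument. We say that a function $F$ on $\Z^d$ has the \emph{mean} $\M F=\M_{\vx}F(\vx)$ if its averages over boxes, wherever placed, tend to $\M F$ as the shortest side tends to infinity.

\begin{thm}\label{walsh}
Let $T$ be a measure preserving action of $\Z^l$ on a probability space, let $f_1,\ldots,f_r$ be bounded measurable functions, and let $\vp_i\colon\Z^d\to\Z^l$ be polynomials. Then the function
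\begin{equation}\label{poly}
F(\vx)=\int\prod_{i=1}^r f_i\circ T(\vp_i(\vx))\,d\mu
\end{equation}
has a mean.
\end{thm}

The third is the fundamental lemma of the sieve; see \cite[Lemma~6.3]{ik}.

\begin{thm}\label{fund}
Let $E_p$ be events indexed by some of the primes $p\le z$, and let $0\le\rho(p)\le\min(1/2,C/p)$. For squarefree $d$ composed of these primes, write the probability of $\bigcap_{p\mid d}E_p$ as $\prod_{p\mid d}\rho(p)+r_d$. Then, for $u\ge1$, the probability that no $E_p$ occurs is
\[
\bigl(1+O_C(e^{-u})\bigr)\prod_p\bigl(1-\rho(p)\bigr)+O\Bigl(\sum_{d\le z^u}|r_d|\Bigr).
\]
\end{thm}

Fix $k\ge2$ and put $\kappa=2^{-k}$. All constants may depend on $k$. We use $\E$ for finite averages and expectations, and put $e(x)=e^{2\pi ix}$. An integer is \emph{$z$-rough} if it has no prime factor $\le z$. The $z$-rough integers have density $V(z)=\prod_{p\le z}(1-1/p)\ll1/\log z$, and $\nu_z$ denotes their indicator function divided by $V(z)$.

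\medskip\noindent{\bf Definition.}
A function on $\Z^d$ is \emph{admissible} if it is a linear combination of functions $\vx\mapsto\M_{\vt}\,F(\vx,\vt\,)$ with $F$ of the form \eqref{poly}. The class $\cC$ consists of the admissible functions, in any number $d$ of variables, that lie in the pointwise closed convex hull of the functions
\begin{equation}\label{lin}
F(\vx)=\int\prod_{i=1}^k f_i\circ S_i(\vx)\,d\mu .
\end{equation}
Here $S_1,\ldots,S_k$ are commuting measure preserving actions of $\Z^d$ on a probability space, and the $f_i$ take values in $[-1,1]$. A sequence $g\in\cC$ is \emph{$Q$-balanced} if $\M_n\,g(Qn+r)=0$ for all $r\in\Z$.
\medskip

If $F(\vx,\vt\,)$ has a mean, and has a mean in $\vt$ for each $\vx$, then $\M_{\vx}\M_{\vt}\,F=\M F$: simply let the box for $\vt$ grow first. Also, each of the families \eqref{poly} and \eqref{lin} is closed under multiplication, as one sees by taking product spaces; note that $k$ does not increase. These two observations give the following rules, which we use freely.

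Admissible functions have means, and these may be taken in any order. Admissibility is preserved by products, polynomial substitutions and means over some of the variables. The sequences $e(\beta n)$ are admissible. The class $\cC$ is closed under convex combinations, change of sign, products and affine substitutions. If $F$ is admissible and $F(\cdot,\vt\,)\in\cC$ for every $\vt$, then $\M_{\vt}\,F\in\cC$.

Let $J=(j_1,\ldots,j_k)$ range over a product of $k$ finite sets. An \emph{additive array} is a family of the form $\vx_J=\vx_{1,j_1}+\ldots+\vx_{k,j_k}$. The \emph{box norm} of a family of complex numbers $\alpha_J$ is defined by
\[
\|\alpha\|_\Box^{2^k}=\E_{J^0,J^1}\prod_{\omega\in\{0,1\}^k}\mathsf C^{|\omega|}\alpha_{J^\omega},
\qquad J^\omega=(j_1^{\omega_1},\ldots,j_k^{\omega_k}),
\]
where $\mathsf C$ is complex conjugation. We begin with a form of the generalized von Neumann inequality.

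\begin{lma}\label{vN}
For $F\in\cC$, any additive array $(\vx_J)$ and any $\alpha$, we have $|\E_J\,\alpha_JF(\vx_J)|\le\|\alpha\|_\Box$.
\end{lma}

\begin{proof}
We may assume that $F$ has the form \eqref{lin}. Compose the integrand of $F(\vx_J)$ with $\prod_iS_i(-\vx_{i,j_i})$. The $i$-th factor then no longer depends on $j_i$. At each point of the space, $k$ applications of the Cauchy--Schwarz inequality, the $i$-th of which duplicates $j_i$ and removes the $i$-th factor, give the bound $\|\alpha\|_\Box$.
\end{proof}

In Lemmas~\ref{crt}--\ref{major} the index $J$ ranges over $[L]^k$, and $\eta=(k/L)^\kappa$. Call a pair $J^0,J^1$ \emph{generic} if $j_i^0\ne j_i^1$ for all $i$. The proportion of pairs that are not generic is at most $k/L$. The following lemma places arbitrary progressions with coprime differences inside a single additive array.

\begin{lma}\label{crt}
Let $m_J$ be pairwise coprime positive integers with product $P$, and let $r_J\in\Z$. There are random integers $n_J$, taking finitely many values, such that, with $n_J(t)=n_J+tP/m_J$, the array $\bigl(m_Jn_J(t)+r_J\bigr)$ is additive for every $t\in\Z$, and
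\[
\M f=\E\,\M_t\,f(n_J(t))\quad\text{for every $J$ and every admissible sequence $f$.}
\]
\end{lma}

\begin{proof}
Choose the $kL$ numbers $x_{i,j}\in[P]$ uniformly at random subject to the conditions $x_J\equiv r_J\pmod{m_J}$ for all $J$, where $x_J=\sum_ix_{i,j_i}$. By the Chinese remainder theorem, the reductions of $(x_{i,j})$ to the different moduli are independent. The reduction modulo $m_{J'}$ is uniform subject to the single condition $x_{J'}\equiv r_{J'}$. If $J\ne J'$, then $x_J$ involves a variable absent from $x_{J'}$, so $x_J$ is uniform modulo $m_{J'}$. Hence $n_J=(x_J-r_J)/m_J$ is uniform modulo $P/m_J$, which gives the formula for $\M f$. Finally, $m_Jn_J(t)+r_J=x_J+tP$ is additive.
\end{proof}

\begin{lma}\label{typeI}
If $g\in\cC$ is a sequence and the $m_J\in\N$ are pairwise coprime, then
\[
\E_J\max_r\bigl|\M_n\,g(m_Jn+r)-\M g\bigr|\le2\eta .
\]
\end{lma}

\begin{proof}
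Let $g_J^+$ and $g_J^-$ be the largest and the smallest of the numbers $\M_n\,g(m_Jn+r)$, $r\in\Z$. Then $g_J^-\le\M g\le g_J^+$. Given signs $\sigma_J$, let $r_J$ be a value of $r$ at which $g_J^{\sigma_J}$ is attained. By Lemmas~\ref{crt} and~\ref{vN},
\[
\E_J\,\sigma_Jg_J^{\sigma_J}=\E\,\M_t\,\E_J\,\sigma_J\,g\bigl(m_Jn_J(t)+r_J\bigr)\le\|\sigma\|_\Box .
\]
Now average over all choices of signs. The left side becomes $\frac12\E_J(g_J^+-g_J^-)$. Generic pairs contribute nothing to the average of $\|\sigma\|_\Box^{2^k}$, so by H\"older's inequality the right side becomes at most $\eta$.
\end{proof}

For a sequence $g\in\cC$, the correlations between its dilates,
\[
\gamma(x,y)=\M_t\,g(xt)g(yt),
\]
form a function $\gamma\in\cC$ on $\Z^2$. Our aim is to show that $\gamma$ is small in mean square when $g$ is balanced. We first show that it has small means on progressions.

\begin{lma}\label{prog}
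For every $q\in\N$ and $\eps>0$ there is a $Q$ such that $|\M_n\,\gamma(qn+r,y)|\le3\eps$ for every $Q$-balanced $g\in\cC$ and all $r,y\in\Z$.
\end{lma}

\begin{proof}
Put $b(t)=|\M_n\,g(t(qn+r))|\le1$. After exchanging the means, it suffices to show that $\limsup_Y\E_{t\in[Y]}b(t)\le3\eps$.

Choose $L$ with $2q\eta\le\eps$, and an integer $w\ge L^{2k}/\eps$. Each $t\in\N$ is uniquely a product $dm$, where $m$ is $w$-rough and $d$ has no prime factor above $w$. The $t$ with a given $d$ have density $V(w)/d$, and these densities add up to $1$. Select finitely many $d$ whose densities add up to at least $1-\eps$, and let $Q$ be $q$ times their product. It is enough to prove that, for each selected $d$, the average of $b(dm)$ over the $w$-rough $m\in[Y]$ is at most $2\eps+o(1)$.

The sequences $g_i(n)=g(d(qn+i))$, $0\le i<q$, lie in $\cC$ and have mean zero. If $mr=qr'+i$, then $g(dm(qn+r))=g_i(mn+r')$. Lemma~\ref{typeI}, summed over $i$, therefore gives $\E_J\,b(dm_J)\le2q\eta\le\eps$ whenever the $m_J$ are pairwise coprime. Draw the $m_J$ independently and uniformly from the $w$-rough numbers in $[Y]$. Two of them are coprime with probability tending to $\prod_{p>w}(1-p^{-2})\ge1-1/w$, so they are pairwise coprime with probability at least $1-\eps-o(1)$. Taking expectations finishes the proof.
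\end{proof}

Lemma~\ref{typeI}, applied to $t\mapsto g(xt)g(yt)$, also shows that $\gamma$ is almost invariant under dilations. Namely, for pairwise coprime $m_J$ and all $x,y$,
\begin{equation}\label{dil}
\E_J\,|\gamma(m_Jx,m_Jy)-\gamma(x,y)|\le2\eta .
\end{equation}
This restricts the frequencies that $\gamma$ can carry. Let $\cD_s$ be the set of all sequences
\[
v(n)=\prod_{i=1}^s\gamma(a_in+b_i,y_i),
\]
where $g\in\cC$ and the integers $a_i,b_i,y_i$ are arbitrary. Write $\hat v(\beta)=\M_n\,v(n)e(\beta n)$.

\begin{lma}\label{major}
For every $s\in\N$ and $\eps>0$ there is a $q\in\N$ such that $|\hat v(\beta)|\le\eps$ whenever $v\in\cD_s$ and $q\beta\notin\Z$.
\end{lma}

\begin{proof}
Choose $L$ with $(2s+1)\eta\le\eps$, and consider the additive array
\[
m_J=1+(L^k)!\,\bigl(j_1+j_2L+\ldots+j_kL^{k-1}\bigr).
\]
Its entries are $L^k$-rough, and the difference of two entries is nonzero and has no prime factor above $L^k$. So the entries are pairwise coprime.

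The function $F(x,m)=\prod_i\gamma(a_ix+b_im,y_im)$ lies in $\cC$, and \eqref{dil} gives $|v(n)-\E_JF(m_Jn,m_J)|\le2s\eta$ for every $n$. By Lemma~\ref{crt} with $r_J=0$,
\[
|\hat v(\beta)|\le2s\eta+\Bigl|\E\,\M_t\,\E_J\,e\bigl(\beta n_J(t)\bigr)F\bigl(m_Jn_J(t),m_J\bigr)\Bigr| .
\]
The array $(m_Jn_J(t),m_J)$ in $\Z^2$ is additive. By Lemma~\ref{vN} and H\"older's inequality, the $2^k$-th power of the last term is at most
\begin{equation}\label{phase}
\E\,\E_{J^0,J^1}\,\M_t\,e\Bigl(\beta\sum_\omega(-1)^{|\omega|}n_{J^\omega}(t)\Bigr).
\end{equation}
For a generic pair, $m_{J^\omega}=m_{J^0}+\omega\cdot h$ with all $h_i\ne0$. The coefficient of $t$ in the sum over $\omega$ is then the integer
\[
\sum_\omega(-1)^{|\omega|}\frac{P}{m_{J^0}+\omega\cdot h}
=P\,k!\,h_1\cdots h_k\int_{[0,1]^k}\frac{d\xi}{(m_{J^0}+\xi\cdot h)^{k+1}},
\]
which is nonzero because the integrand is positive. Let $q$ be the product of the absolute values of these integers; it depends only on $k$ and $L$. If $q\beta\notin\Z$, then generic pairs contribute nothing to \eqref{phase}. Thus \eqref{phase} is at most $k/L$, and $|\hat v(\beta)|\le(2s+1)\eta$.
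\end{proof}

It follows that on $\cD_s$ all Gowers norms are controlled by means on progressions. For a real admissible sequence $v$, put
\[
U_j(v)=\M_{n\in\Z,\,h\in\Z^j}\prod_{\omega\in\{0,1\}^j}v(n+\omega\cdot h),
\qquad
[v]_q=\E_{r\in[q]}\bigl(\M_n\,v(qn+r)\bigr)^2 .
\]

\begin{lma}\label{lower}
For all $j,s\in\N$ and $\eps>0$ there is a $q\in\N$ such that $U_j(v)\le\eps+[v]_q$ for all $v\in\cD_s$.
\end{lma}

\begin{proof}
We first note that, for admissible $v,v'$ with values in $[-1,1]$, the sequence $\rho(h)=\M_n\,v(n)v'(n+h)$ satisfies
\begin{equation}\label{wiener}
\M\rho^2\le\sup_\beta|\hat v(\beta)|^2 .
\end{equation}
Indeed, the shift preserves the positive semidefinite form $\M(f\overline{f'})$ on admissible sequences. By the spectral theorem, $\M_h\,\rho(h)v'(n+h)=\int e(\beta n)\,d\sigma(\beta)$ for a complex measure $\sigma$ of total variation at most $(\M\rho^2)^{1/2}$. Multiplying by $v(n)$ and taking the mean gives $\M\rho^2=\int\hat v\,d\sigma$ by dominated convergence, and \eqref{wiener} follows.

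We now induct on $j$, starting from $U_1(v)=[v]_1$. For $v\in\cD_s$, the sequences $\Delta_hv(n)=v(n)v(n+h)$ lie in $\cD_{2s}$. Let $q$ be given by the inductive hypothesis for $j$, $2s$ and $\eps/2$, and put $v_r(n)=v(qn+r)$. Splitting $h$ into classes modulo $q$ and using \eqref{wiener}, we get
\begin{align*}
U_{j+1}(v)=\M_h\,U_j(\Delta_hv)&\le\frac\eps2+\M_h[\Delta_hv]_q\\
&=\frac\eps2+\E_{r,r'\in[q]}\M_h\bigl(\M_n\,v_r(n)v_{r'}(n+h)\bigr)^2
\le\frac\eps2+\E_{r\in[q]}\sup_\beta|\hat v_r(\beta)|^2 .
\end{align*}
Since $v_r\in\cD_s$, Lemma~\ref{major} gives a $q'=q'(s,\eps)$ such that $|\hat v_r(\beta)|^2\le\eps/2$ when $q'\beta\notin\Z$. When $q'\beta\in\Z$, the Cauchy--Schwarz inequality gives $|\hat v_r(\beta)|^2\le[v_r]_{q'}$. As $\E_{r\in[q]}[v_r]_{q'}=[v]_{qq'}$, we conclude that $U_{j+1}(v)\le\eps+[v]_{qq'}$.
\end{proof}

\begin{lma}\label{bilinear}
For every $\eps>0$ there is a $Q$ such that every $Q$-balanced $g\in\cC$ satisfies
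\[
\M_{m,m',n,n'}\;g(mn)g(m'n)g(mn')g(m'n')\le\eps .
\]
\end{lma}

\begin{proof}
The left side equals $\M_y\M_x\,\gamma(x,y)^2$. Fix $y$. The sequence $v=\gamma(\cdot,y)$ lies in both $\cC$ and $\cD_1$. Apply Lemma~\ref{vN} on $[L]^k$ with $F=v$, $x_J=j_1+\ldots+j_k$ and $\alpha_J=v(x_J)$. Letting $L\to\infty$ gives $\M v^2\le U_k(v)^\kappa$. Given $\eps'>0$, choose $q$ by Lemma~\ref{lower} and then $Q$ by Lemma~\ref{prog}. We obtain $\M v^2\le\bigl(\eps'+(3\eps')^2\bigr)^\kappa$ for every $y$, and this is at most $\eps$ if $\eps'$ is small.
\end{proof}

The passage from Lemma~\ref{bilinear} to the primes is a standard sieve argument. For $w\ge2^{k+1}$, put $W=\prod_{p\le w}p$ and $\lambda=8\log w$. The implied constants below do not depend on $w$.

\begin{lma}\label{sieve}
Let $Y$ be sufficiently large in terms of $w$, let $w\le z\le Y^{1/\lambda}$, and let $F\in\cC$ be a sequence. Then, for every $b$ coprime to $W$,
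\begin{equation}\label{class}
\E_{1\le n\le Y,\ n\equiv b\,(W)}\Bigl(\frac{\nu_z(n)}{\nu_w(n)}-1\Bigr)F(n)\ll w^{-\kappa}.
\end{equation}
Consequently, summing over $b$,
\begin{equation}\label{all}
\E_{1\le n\le Y}\bigl(\nu_z(n)-\nu_w(n)\bigr)F(n)\ll w^{-\kappa}.
\end{equation}
\end{lma}

\begin{proof}
On the class of $b$, the ratio $\nu_z/\nu_w$ equals $\theta(n)=\prod_{w<p\le z}(1-1/p)^{-1}1_{p\nmid n}$, which is $O(\log Y)$. Let $j_1$ run over the $n$ in \eqref{class}, let $j_2,\ldots,j_k$ run over the first $\lfloor\sqrt Y\rfloor$ positive multiples of $W$, and put $x_J=j_1+\ldots+j_k$. The average in \eqref{class} differs from $\E_J(\theta(x_J)-1)F(x_J)$ by $O(WY^{-1/2}\log Y)$. By Lemma~\ref{vN}, it suffices to show that $\|\theta(x_J)-1\|_\Box^{2^k}\ll1/w$. On expanding the product, this follows from
\begin{equation}\label{forms}
\E_{J^0,J^1}\prod_{\omega\in\Omega}\theta(x_{J^\omega})=1+O(1/w)\qquad\text{for all }\Omega\subset\{0,1\}^k .
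\end{equation}

For $w<p\le z$, let $E_p$ be the event that $p$ divides $x_{J^\omega}$ for some $\omega\in\Omega$. The $x_{J^\omega}$ are linear forms in $2k$ variables, and no two of them are proportional modulo $p$. If the variables were uniform modulo $p$, the probability of $E_p$ would therefore be $\rho(p)=|\Omega|/p+O(p^{-2})$, with $\rho(p)\le2^k/p\le1/2$. Each variable runs over a progression with difference $W$ and at least $\lfloor\sqrt Y\rfloor$ terms, so $r_d\ll dY^{-1/2}$ in Theorem~\ref{fund}. Take $u=\log w$ there, so that $z^u\le Y^{1/8}$. The left side of \eqref{forms} is then
\[
\bigl(1+O(1/w)\bigr)\prod_{w<p\le z}\frac{1-\rho(p)}{(1-1/p)^{|\Omega|}}+O\bigl(Y^{-1/4}(\log Y)^{2^k}\bigr).
\]
Each factor of the product is $1+O(p^{-2})$, and \eqref{forms} follows.
\end{proof}

Let $\Lambda$ be the von Mangoldt function. Fix a smooth $\Phi\ge0$ supported in $[1,2]$ with integral $1$, and put
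\[
\Sigma_N(g)=\frac1N\sum_n\Lambda(n)g(n)\Phi(n/N).
\]

\begin{lma}\label{primes}
For every $\eps>0$ there is a $Q$ such that $\limsup_N|\Sigma_N(g)|\le\eps$ for every $Q$-balanced $g\in\cC$.
\end{lma}

\begin{proof}
Let $w$ be large. Let $Q$ be a multiple of $W$ for which Lemma~\ref{bilinear} holds with the bound $W^{-4}w^{-\kappa}$. Fix a $Q$-balanced $g$, let $N$ be large in terms of $w$ and $g$, and put $z=N^{1/\lambda}$ and $y=z^{1/\lambda}$.

The powers of primes $p\le z$ contribute $o(1)$ to $\Sigma_N(g)$. For $z$-rough $n$ we use the identity $\Lambda(n)=\log n-\sum_{m\mid n,\ m<n}\Lambda(m)$. It gives $\Sigma_N(g)=\Sigma'-\Sigma''+o(1)$, where
\[
\Sigma'=\frac{V(z)}N\sum_n\nu_z(n)g(n)\Phi(n/N)\log n,
\qquad
\Sigma''=\frac1N\sum_{\substack{m,n>z\\ m,n\ z\text{-rough}}}\Lambda(m)g(mn)\Phi(mn/N).
\]
Since $W\mid Q$, we have $\M(\nu_wg)=0$. So \eqref{all}, for $N\le Y\le2N$, and partial summation give $\Sigma'\ll V(z)w^{-\kappa}\log N\ll\lambda w^{-\kappa}$.

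Split $\Sigma''$ into $O(\log N)$ pieces $H<m\le2H$, where $z\le H<2N/z$. In such a piece $m\le Y_1=2H$ and $n\le Y_2=2N/H$. Here $Y_1Y_2=4N$ and $Y_1,Y_2\ge z=y^\lambda$. Separate the variables by Fourier inversion, writing $\Phi(x)=\int\psi(\tau)x^{i\tau}d\tau$ with $\psi$ integrable. The coefficients of $m$ and $n$ are then bounded in absolute value by $V(y)\nu_y(m)\log4N$ and $V(y)\nu_y(n)$. By \eqref{all}, the averages of $\nu_y$ over $[1,Y_1]$ and $[1,Y_2]$ are $O(1)$. Two applications of the Cauchy--Schwarz inequality therefore bound the piece by $O\bigl(V(y)^2B(\nu_y)^{1/4}\log N\bigr)$, where
\[
B(\nu)=\E_{1\le m,m'\le Y_1}\,\E_{1\le n,n'\le Y_2}\;\nu(m)\nu(m')\nu(n)\nu(n')\,g(mn)g(m'n)g(mn')g(m'n').
\]

As a function of any one of the four variables, the product of the $g$'s lies in $\cC$. Four applications of \eqref{all} thus give $B(\nu_y)=B(\nu_w)+O(w^{-\kappa})$. Next, $B(\nu_w)\le W^4B(1)$. Indeed, the average over $n,n'$ is a square, so the weights on $m,m'$ may be replaced by their upper bound $W$, and then the same may be done with the roles reversed. As $N\to\infty$, $B(1)$ tends to the mean in Lemma~\ref{bilinear}, uniformly in $H$, because $Y_1,Y_2\ge z$. Hence $B(\nu_y)\ll w^{-\kappa}$.

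Since $V(y)\log N\ll\lambda^2$, summing the pieces gives $\Sigma''\ll\lambda^4w^{-\kappa/4}$. Both this bound and the bound for $\Sigma'$ tend to $0$ as $w\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Normalize $\mu(X)=1$. After adding the identity to the list of transformations, we may assume that $k\ge2$ and $T_1=\mathrm{Id}$. Write $T^{\vv}=T_1^{v_1}\cdots T_k^{v_k}$. We may also assume that the $T_i$ are invertible, since the stationary process $(1_A\circ T^{\vv})_{\vv\ge0}$ extends to $\Z^k$ by Kolmogorov's theorem. Then
\[
a(n)=\mu(T_1^{-n}A\cap\ldots\cap T_k^{-n}A)
\]
belongs to $\cC$.

Take $K$ from Theorem~\ref{FK} with $\alpha=\mu(A)/2$. For every $n$, the set $\{\vv\in[K]^k:T^{n\vv}x\in A\}$ has density at least $\alpha$ for a set of $x$ of measure at least $\alpha$. Summing over the possible configurations gives $K^k\sum_{j\in[K]}a(jn)\ge\alpha$. Replace $n$ by $qn$ and take means. Since $\M_n\,a(jqn)\le j\,\M_n\,a(qn)$, we obtain
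\begin{equation}\label{unif}
\M_n\,a(qn)\ge\delta\quad\text{for all }q\in\N,
\end{equation}
with $\delta=\alpha K^{-k-2}$.

Let $b\in\{1,-1\}$ and $c(n)=a(n-b)$. Fix $w$ so large that the bound in \eqref{class} is at most $\delta/2$. For any $z\ge w$, discard the $n\not\equiv b\pmod W$ and use $\nu_z\ge\nu_z/\nu_w$ on the remaining class. Then \eqref{class} and \eqref{unif} give
\[
\M(\nu_zc)\ge\frac1W\Bigl(\M_n\,a(Wn)-\frac\delta2\Bigr)\ge\frac\delta{2W}.
\]
Choose an integer $z\ge w$ such that $z!$ is a multiple of the $Q$ given by Lemma~\ref{primes} for $\eps=\delta/(8W)$. The sequence $\tilde c(n)=\M_t\,c(n+z!\,t)$ lies in $\cC$ and has period $z!$, and $g=(c-\tilde c)/2\in\cC$ is $Q$-balanced. By the prime number theorem for progressions modulo $z!$, we have $\Sigma_N(\tilde c)\to\M(\nu_z\tilde c)=\M(\nu_zc)$. Therefore
\[
\liminf_{N\to\infty}\Sigma_N(c)\ge\frac\delta{2W}-2\eps=\frac\delta{4W}>0 .
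\]
Proper prime powers contribute $o(1)$ to $\Sigma_N(c)$. Hence $a(p-b)>0$ for a set of primes $p$ of positive lower relative density.
\end{proof}

The closest earlier argument is that of Frantzikinakis, Host and Kra \cite{fhk1}, \cite{fhk2}. The plan of comparing averages along the primes with averages along progressions, and finishing with \eqref{unif}, is theirs. They obtain the comparison from the Gowers uniformity of the primes. Wooley and Ziegler \cite{wz} avoid the inverse theorem for powers of a single transformation, using instead the structure theory of nilfactors and \cite{gt2}. I know of no earlier proof of Theorem~\ref{main2} that is free of nilsequences.

Several other ingredients are borrowed. The averaging that gives \eqref{unif} goes back to Varnavides \cite{v}, and the exchange of uniform means appears in \cite{bl2}. Lemma~\ref{major} was suggested by Jenvey's proof \cite{j} that strongly stationary systems have no irrational eigenvalues. Lemma~\ref{lower} is a simple instance of Peluse's degree lowering \cite{p}, which was brought into ergodic theory in \cite{f}. Lemma~\ref{sieve} combines the $W$-trick of Green and Tao with the Gowers uniformity of the rough numbers, proved as in \cite{tt}. The decomposition in Lemma~\ref{primes} is Daboussi's version \cite{d} of Vinogradov's method.

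The same proof also yields the polynomial theorem of \cite{fhk2}.

\begin{thm}\label{main3}
Let $T$ be a measure preserving action of $\Z^l$ on a probability space, let $\mu(A)>0$, and let $\vp_1,\ldots,\vp_k\colon\Z\to\Z^l$ be polynomials vanishing at $0$. Then each of the sets $\P-1$ and $\P+1$ contains an $n$ with $\mu\bigl(A\cap\bigcap_iT(\vp_i(n))^{-1}A\bigr)>0$.
\end{thm}

\begin{proof}
Add the zero polynomial to the list, let $D$ bound the degrees, and let $a(n)$ be the measure in the statement. Inequality \eqref{unif}, with some $\delta>0$, is the uniform version of the polynomial Szemer\'edi theorem of \cite{bl1}; see \cite[Corollary~4.2]{fhk2}. In the definition of $\cC$, replace \eqref{lin} by the functions \eqref{poly} with $k$ factors, with $f_i$ taking values in $[-1,1]$ and with $\deg\vp_i\le D$. The closure properties of $\cC$ persist. Apart from these, the form \eqref{lin} was used only in Lemma~\ref{vN}. So it suffices to prove that lemma for arrays of some dimension $k'=k'(k,D)$, and to use $k'$ in place of $k$ in the later lemmas.

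We use the PET induction of \cite{bl1}. The \emph{type} of a family of polynomials is $(n_D,\ldots,n_1)$, where $n_s$ is the number of distinct leading homogeneous parts among the members of degree $s$. Types are well ordered lexicographically. We claim that the inequality holds whenever $k'$ is large enough in terms of the type and the size of the family. For type zero, $F$ is constant, and $|\E_J\,\alpha_J|\le\|\alpha\|_\Box$.

Otherwise, let $\vp$ be a nonconstant member of least degree $s$, and write $J=(j,J')$. The Cauchy--Schwarz inequality in $J'$ and in the point of the space removes the factors with constant $\vp_i$ and gives
\[
|\E_J\,\alpha_JF(\vx_J)|^2\le\E_{j,j'}\E_{J'}\,\alpha_{j,J'}\overline{\alpha_{j',J'}}\,F_{j,j'}(\vx_{J'}).
\]
After its integrand is composed with $T(-\vp(\vx))$, the function $F_{j,j'}(\vx)$ has the form \eqref{poly} with the polynomials $\vp_i(\vx+\vx_{1,j})-\vp(\vx)$ and $\vp_i(\vx+\vx_{1,j'})-\vp(\vx)$, for nonconstant $\vp_i$. This family is at most twice as large. Its type is smaller, since $n_s$ drops by one and the earlier entries do not change. Only finitely many types are possible for families of this size. So, for large $k'$, the inductive hypothesis bounds the right side by $\E_{j,j'}\|\alpha_{j,\cdot}\overline{\alpha_{j',\cdot}}\|_\Box$, which is at most $\|\alpha\|_\Box^2$ by H\"older's inequality.
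\end{proof}

\medskip\noindent{\bf Remark.}
Theorem~\ref{main3} contains the two polynomial van der Waerden theorems of \cite{blz} (Theorems~5 and~6 there). For the partition version, apply the correspondence principle to a cell of positive upper Banach density. For the topological version, take an invariant probability measure and a set $A$ of positive measure and small diameter. On the other hand, the argument does not reprove the results of \cite{gt1}, nor the fact, used in \cite{blz}, that $\P\pm1$ contain $\mathrm{IP}_r$ sets. The reason is that Theorem~\ref{walsh} has no rate of convergence, so the sequence $g$ in Lemma~\ref{primes} must stay fixed as $N$ grows. For recurrence this is enough.

\end{document}
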